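\documentclass[11pt]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}

\title{A direct proof that the pseudoarc is co-existentially closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eagle, Goldbring, and Vignati used model-theoretic forcing to prove that the pseudoarc is a co-existentially closed continuum. We derive this theorem directly from the definitions of chainability and hereditary indecomposability, by an elementary argument that needs neither forcing nor metrizability. We also give a short proof of their result that quantifier elimination fails for $C(X)$ whenever $X$ is a nondegenerate continuum.
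\end{abstract}

\maketitle

\section{Introduction}

By a \emph{continuum} we mean a connected compact Hausdorff space; it is \emph{nondegenerate} if it has more than one point. Following Bankston \cite{B99}, a continuous surjection $f\colon X\to Y$ between continua is \emph{co-existential} if the canonical projection of some ultracopower of $Y$ onto $Y$ factors as a continuous surjection onto $X$ followed by $f$. A continuum $Y$ is \emph{co-existentially closed} if all continuous surjections from continua onto $Y$ are co-existential. This is the topological way of saying that $C(Y)$ is existentially closed among the unital abelian C$^*$-algebras with no nontrivial projections.

A continuum is \emph{hereditarily indecomposable} if, of any two subcontinua that meet, one contains the other. It is \emph{chainable} if each finite open cover is refined by an open cover $V_1,\ldots,V_n$ in which $V_i$ meets $V_j$ exactly when $|i-j|\leq 1$. The \emph{pseudoarc} is a nondegenerate metrizable continuum with both properties, and by Bing \cite{Bing} it is the only one. Eagle, Goldbring, and Vignati \cite{EGV} settled a question of Bankston by proving that the pseudoarc is co-existentially closed. The purpose of this note is to give a simpler proof of their theorem (Corollary \ref{main} below).

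The argument in \cite{EGV} is indirect. It expresses chainability as an omitting types condition, and then uses model-theoretic forcing and a theorem of Hart \cite{Hart} to build some chainable co-existentially closed continuum. That continuum is hereditarily indecomposable by a theorem of Bankston (see \cite{B06}), and Bing's uniqueness theorem identifies it as the pseudoarc. Goldbring's later treatment by games \cite{G} rests on the same ingredients. We use none of them. Apart from Gelfand duality and basic point-set topology, everything we need is proved here.

Our plan is the following. Given a map $f$ from a continuum $X$ onto the pseudoarc $P$, we construct an approximate section of $f$ that is almost continuous and almost onto. Chainability provides a real function $u$ on $P$ whose value nearly determines the point. We walk through all of $X$ in small steps; under $u\circ f$, this walk becomes a zigzag in the real line. Hereditary indecomposability allows us to lift $u$ through the zigzag, one fold at a time. The lift assigns to each point of $P$ a position along the walk, and this is the section. An ultraproduct of such sections witnesses that $f$ is co-existential.

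The lifting step is not new, although we include its short proof. Lemma \ref{fold} is a form of the crookedness theorem of Krasinkiewicz and Minc \cite{KM}. The use of folds comes from Oversteegen and Tymchatyn \cite{OT}, and the formulation closest to ours is that of Hoehn and Oversteegen \cite[Theorem 8]{HO}. Versions of Proposition \ref{zigzag} are familiar in work on the pseudoarc; see \cite{OT}, \cite{IS}, and \cite[Section 2]{BK}. Approximating a continuum by an arc is also an old device. In the present context, compare \cite{Hart} and Bankston's theorem \cite{B19} that nondegenerate chainable metric continua are co-existential images of ultracopowers of an arc. Our contribution is the direct passage from lifting to co-existential closedness.

Section 3, which is independent of the rest, reproves the result of \cite{EGV} on quantifier elimination.

\subsection{Facts about ultrapowers and continua}

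All norms of functions are supremum norms. A function $g$ \emph{varies by less than $\epsilon$} on a set $S$ if $|g(p)-g(q)|<\epsilon$ for all $p,q\in S$.

If $A$ is a C$^*$-algebra and $\cU$ is an ultrafilter on a set $I$, the \emph{ultrapower} $A^\cU$ is the algebra of bounded families $(a_\lambda)_{\lambda\in I}$ in $A$, modulo those with $\lim_\cU\|a_\lambda\|=0$. We write $\Delta(a)$ for the class of the constant family $a$. The first fact is the Gelfand dual of Bankston's definition; the translation is spelled out in the appendix.

\begin{fact}\label{dual}
A continuous surjection $f\colon X\to Y$ between continua is co-existential if and only if there are an ultrafilter $\cU$ and an injective unital $*$-homomorphism $\Phi\colon C(X)\to C(Y)^\cU$ such that $\Phi(g\circ f)=\Delta(g)$ for all $g\in C(Y)$.
\end{fact}

\begin{fact}\label{clopen}
Let $A$ be a closed subset of a compact Hausdorff space $K$. If $p$ belongs to every clopen subset of $K$ containing $A$, then the component of $p$ in $K$ meets $A$.
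\end{fact}

\begin{proof}
The component of $p$ is the intersection of the clopen neighborhoods of $p$ \cite[Theorem 6.1.23]{E}. If it misses $A$, then by compactness so does one of these neighborhoods, whose complement contradicts the hypothesis.
\end{proof}

\begin{fact}\label{chain}
For every finite open cover of a chainable continuum $P$, there is a continuous $u\colon P\to\R$ such that each set on which $u$ varies by less than $1/2$ is contained in a member of the cover.
\end{fact}

\begin{proof}
Refine the cover by a chain $V_1,\ldots,V_n$, take a subordinate partition of unity $(\rho_j)$, and set $u:=\sum_j j\rho_j$. At any point $p$, either one or two consecutive $\rho_j$ are nonzero, so $|u(p)-j|<1$ implies $p\in V_j$. If $u$ varies by less than $1/2$ on $S$, then $S\subseteq V_j$, where $j$ is an integer nearest to some value of $u$ on $S$.
\end{proof}

\section{Proof of the Main Theorem}

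A \emph{zigzag} is a continuous function $w\colon\R\to\R$ made up of finitely many affine pieces of slope $\pm1$, the unbounded pieces having slope $1$. Its \emph{laps} are the maximal intervals on which it is affine. For $b\in\R$ and $\ell>0$, the \emph{fold} $z_{b,\ell}$ is the zigzag
\[
z_{b,\ell}(t):=\begin{cases}
t & \text{if } t\leq b,\\
2b-t & \text{if } b\leq t\leq b+\ell,\\
t-2\ell & \text{if } t\geq b+\ell.
\end{cases}
\]

\begin{lemma}\label{fold}
Suppose that $P$ is a hereditarily indecomposable continuum, $u\colon P\to\R$ is continuous, $z=z_{b,\ell}$ is a fold, and $\epsilon>0$. Then there is a continuous $v\colon P\to\R$ with $\|z\circ v-u\|\leq2\epsilon$.
\end{lemma}

\begin{proof}
Put $a:=b-\ell$, and consider the closed sets
\[
A:=\{u\leq a-\epsilon\}\subseteq K:=\{u\leq b\},\qquad
B:=\{u\geq b+\epsilon\}\subseteq L:=\{u\geq a\}.
\]
We claim that there are disjoint sets $E\supseteq A$ and $F\supseteq B$ such that $E$ is a clopen subset of $K$ and $F$ is a clopen subset of $L$. If not, the intersections $E\cap F$ of such sets form a downward directed family of nonempty compact sets, so some point $p$ lies in all of them. By Fact \ref{clopen}, the component $C$ of $p$ in $K$ meets $A$, and the component $D$ of $p$ in $L$ meets $B$. Since $A\cap L=B\cap K=\emptyset$, neither of the continua $C,D$ contains the other. This contradicts hereditary indecomposability.

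With $E$ and $F$ as claimed, let $M:=P\setminus(E\cup F)$ and define
\[
v:=u\ \text{ on }E,\qquad v:=2b-u\ \text{ on }\overline M,\qquad v:=u+2\ell\ \text{ on }F.
\]
The sets $E\cap\{u<b\}$ and $F\cap\{u>a\}$ are open in $P$, so $u=b$ on $E\cap\overline M$ and $u=a$ on $F\cap\overline M$. Thus the formulae agree on the overlaps, and $v$ is continuous.

By the definition of $z$, we have $z\circ v=u$ on $E$, on $F$, and on $M\cap\{a\leq u\leq b\}$. At every other point, either $b<u<b+\epsilon$ and $z\circ v=2b-u$, or $a-\epsilon<u<a$ and $z\circ v=2a-u$. In both cases $|z\circ v-u|<2\epsilon$.
\end{proof}

\begin{prop}\label{zigzag}
Suppose that $P$ is a hereditarily indecomposable continuum, $u\colon P\to\R$ is continuous, $w$ is a zigzag, and $\epsilon>0$. Then there is a continuous $v\colon P\to\R$ with $\|w\circ v-u\|<\epsilon$.
\end{prop}

\begin{proof}
We use induction on the number of laps. If there is only one, then $w$ is a translation and we take $v:=w^{-1}\circ u$. Otherwise $w$ has a bounded lap; let $[b,b+\ell]$ be a shortest one. Both neighboring laps have length at least $\ell$, so
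\[
w(t)=w(2b-t)=w(t+2\ell)\qquad\text{for } b-\ell\leq t\leq b.
\]
We may therefore define $\tilde w(t):=w(t)$ for $t\leq b$ and $\tilde w(t):=w(t+2\ell)$ for $t\geq b-\ell$. Then $w=\tilde w\circ z_{b,\ell}$, and $\tilde w$ is a zigzag in which these three laps of $w$ have merged into one. By induction there is a continuous $\tilde v$ with $\|\tilde w\circ\tilde v-u\|<\epsilon/2$, and by Lemma \ref{fold} there is a continuous $v$ with $\|z_{b,\ell}\circ v-\tilde v\|<\epsilon/2$. As $\tilde w$ is $1$-Lipschitz, $\|w\circ v-u\|<\epsilon$.
\end{proof}

We can now construct the approximate sections.

\begin{thm}\label{sections}
Suppose that $P$ is a nondegenerate, chainable, hereditarily indecomposable continuum, and that $f\colon X\to P$ is a continuous surjection from a continuum. Let $G\subseteq C(P)$ and $H\subseteq C(X)$ be finite, and let $\epsilon>0$. Then there is a function $\sigma\colon P\to X$, not necessarily continuous, such that for all $g\in G$ and $h\in H$:
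\begin{itemize}
\item[(i)] $h\circ\sigma$ is within $\epsilon$ of an element of $C(P)$;
\item[(ii)] $\|h\circ\sigma\|\geq\|h\|-\epsilon$;
\item[(iii)] $\|g\circ f\circ\sigma-g\|\leq\epsilon$.
\end{itemize}
\end{thm}

\begin{proof}
Cover $P$ by finitely many proper open subsets on which each $g\in G$ varies by less than $\epsilon$, and take $u$ as in Fact \ref{chain}. Since the subsets are proper, $u$ is not constant, so $u(P)=[\alpha,\beta]$ with $\alpha<\beta$. Put $\delta:=1/8$.

Next cover $X$ by finitely many nonempty open sets on which $u\circ f$ varies by less than $\delta$ and each $h\in H$ varies by less than $\epsilon$. Call a finite sequence in $X$ a \emph{walk} if any two consecutive terms lie in a common member of this cover. Being joined by a walk is an equivalence relation with open classes, so any two points of the connected space $X$ are so joined. Concatenating walks, and using that $f$ is onto, we obtain a walk $x_1,\ldots,x_m$ that visits every member of the cover and has $u(f(x_1))=\alpha$ and $u(f(x_m))=\beta$.

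Choose distinct $t_1,\ldots,t_m\in(\alpha,\beta)$ with $|t_i-u(f(x_i))|<\delta$, and then $\eta\in(0,\delta)$ with $\alpha+\eta<t_i<\beta-\eta$ for all $i$. Set $s_1:=0$ and $s_{i+1}:=s_i+|t_{i+1}-t_i|$, so that $0<s_{i+1}-s_i<3\delta$. Let $w$ be the zigzag with $w(s_i)=t_i$ that is affine on each $[s_i,s_{i+1}]$ and has slope $1$ outside $[s_1,s_m]$. Proposition \ref{zigzag} gives a continuous $v\colon P\to\R$ with
\[
\|w\circ v-u\|<\eta.
\]
For $p\in P$, choose $i$ so that $s_i$ is nearest to $v(p)$, and set $\sigma(p):=x_i$.

To prove (i), let $\hat h\colon\R\to\mathbb{C}$ be the continuous function with $\hat h(s_i)=h(x_i)$ that is affine on each $[s_i,s_{i+1}]$ and constant on each of the two remaining rays. Since $|h(x_{i+1})-h(x_i)|<\epsilon$, we have $\|h\circ\sigma-\hat h\circ v\|\leq\epsilon$.

To prove (ii), note that $w>\alpha+\eta$ on $[s_1,\infty)$, so $v<s_1$ at any point where $u=\alpha$. Likewise $v>s_m$ at any point where $u=\beta$. As $P$ is connected, $v$ takes every value $s_i$, and hence $\sigma$ takes every value $x_i$. The range of $\sigma$ thus meets every member of the cover of $X$, which gives (ii).

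To prove (iii), fix $p\in P$, put $s:=v(p)$, and let $i$ be the index chosen for $p$. We check that $|w(s)-t_i|<2\delta$. If $s\in[s_1,s_m]$, then $|w(s)-t_i|\leq|s-s_i|<3\delta/2$. If $s<s_1$, then $i=1$ and $\alpha-\delta<w(s)<t_1<\alpha+\delta$. The case $s>s_m$ is symmetric. Consequently,
\[
|u(p)-u(f(x_i))|\leq|u(p)-w(s)|+|w(s)-t_i|+|t_i-u(f(x_i))|<4\delta=\tfrac12.
\]
By the choice of $u$, the points $p$ and $f(\sigma(p))$ lie in a common member of the cover of $P$, and (iii) follows.
\end{proof}

\begin{cor}[Main Theorem]\label{main}
Every nondegenerate, chainable, hereditarily indecomposable continuum $P$ is co-existentially closed. In particular, the pseudoarc is co-existentially closed.
\end{cor}

\begin{proof}
Let $f\colon X\to P$ be a continuous surjection from a continuum. Let $I$ be the set of triples $\lambda=(G,H,\epsilon)$ as in Theorem \ref{sections} with $\epsilon\leq1$, and choose a corresponding $\sigma_\lambda$ for each. Direct $I$ by letting $G$ and $H$ increase and $\epsilon$ decrease, and let $\cU$ be an ultrafilter on $I$ containing all the sets $\{\lambda:\lambda\geq\lambda_0\}$. Writing $\ell^\infty(P)$ for the C$^*$-algebra of all bounded functions on $P$, define
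\[
\Phi\colon C(X)\to\ell^\infty(P)^\cU,\qquad \Phi(h):=[(h\circ\sigma_\lambda)_{\lambda\in I}].
\]
This is a unital $*$-homomorphism, because each map $h\mapsto h\circ\sigma_\lambda$ is one. By (i), its range lies in the subalgebra $C(P)^\cU$. By (ii), it is injective. By (iii), $\Phi(g\circ f)=\Delta(g)$ for all $g\in C(P)$. Hence $f$ is co-existential by Fact \ref{dual}.
\end{proof}

\begin{nrmk}
Neither $X$ nor $P$ was assumed to be metrizable. Bankston showed that co-existentially closed continua are hereditarily indecomposable (see \cite{B06}). Together with Corollary \ref{main}, this shows that the two properties are equivalent for nondegenerate chainable continua of any weight.
\end{nrmk}

\section{Connection to Quantifier Elimination}

The second result of \cite{EGV} is deduced there from Hart's theorem, the theory of model completions, and an example of Hoehn showing that amalgamation fails over the circle. The two maps in Hoehn's example can instead be used directly. We work in the continuous language of unital C$^*$-algebras.

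\begin{prop}
Quantifier elimination fails for $C(X)$ whenever $X$ is a nondegenerate continuum.
\end{prop}

\begin{proof}
Take a continuous surjection $u\colon X\to[0,1]$ and set $a:=e^{2\pi iu}$. Both $a$ and $-a$ have the unit circle as their range, so each $*$-polynomial has the same norm at $a$ as at $-a$. Thus $a$ and $-a$ agree on all quantifier-free formulae. Under quantifier elimination they would agree on all formulae, and hence on
\[
\varphi(x):=\inf_{\|y\|\leq1}\|x-\exp(2\pi i\,y^*y)\|,
\]
which is a uniform limit of formulae. Taking $y=\sqrt u$ shows that $\varphi(a)=0$. On the other hand, if $\|y\|\leq1$, then $|y|^2-u$ is nonnegative where $u=0$ and nonpositive where $u=1$. By connectedness it vanishes at some point, and there $\exp(2\pi i\,y^*y)$ agrees with $a$. Therefore $\varphi(-a)=2$.
\end{proof}

\appendix
\section*{Appendix: From ultracopowers to ultrapowers}

We recall the standard identification behind Fact \ref{dual}. Let $Y$ be a continuum and $\cU$ an ultrafilter on a discrete set $I$. The two projections of $Y\times I$ extend to maps $\beta(Y\times I)\to\beta I$ and $\beta(Y\times I)\to Y$. The \emph{ultracopower} $\sum_\cU Y$ is the fiber of the first map over $\cU$, and its \emph{canonical projection} $p_{Y,\cU}$ is the restriction of the second map to this fiber. Explicitly, $\sum_\cU Y=\bigcap_{S\in\cU}\overline{Y\times S}$.

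A bounded family $(g_\lambda)$ in $C(Y)$ is the same thing as a bounded continuous function on $Y\times I$, and so corresponds to a continuous function on $\beta(Y\times I)$. By compactness, the restriction of that function to $\sum_\cU Y$ has norm
\[
\inf_{S\in\cU}\,\sup_{\lambda\in S}\|g_\lambda\|=\lim_\cU\|g_\lambda\|.
\]
By the Tietze extension theorem, restriction therefore induces an isomorphism $C(Y)^\cU\cong C(\sum_\cU Y)$, and it carries $\Delta(g)$ to $g\circ p_{Y,\cU}$.

By Gelfand duality, the injective unital $*$-homomorphisms $\Phi$ from $C(X)$ to $C(\sum_\cU Y)$ are exactly the maps $h\mapsto h\circ e$ with $e\colon\sum_\cU Y\to X$ a continuous surjection. The condition that $\Phi(g\circ f)=\Delta(g)$ for all $g$ then reads $f\circ e=p_{Y,\cU}$, which is the definition of a co-existential map.

\begin{thebibliography}{99}

\bibitem{B99} P. Bankston, \emph{A hierarchy of maps between compacta}, J. Symbolic Logic \textbf{64} (1999), 1628--1644.

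\bibitem{B06} P. Bankston, \emph{The Chang--\L o\'s--Suszko theorem in a topological setting}, Arch. Math. Logic \textbf{45} (2006), 97--112.

\bibitem{B19} P. Bankston, \emph{On continuous images of ultra-arcs}, Topology Appl. \textbf{261} (2019).

\bibitem{BK} A. Barto\v{s} and W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

\bibitem{Bing} R. H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem{EGV} C. J. Eagle, I. Goldbring, and A. Vignati, \emph{The pseudoarc is a co-existentially closed continuum}, Topology Appl. \textbf{207} (2016), 1--9; arXiv:1503.03443.

\bibitem{E} R. Engelking, \emph{General topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{G} I. Goldbring, \emph{Enforceable operator algebras}, J. Inst. Math. Jussieu \textbf{20} (2021), 31--63; arXiv:1706.09048.

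\bibitem{Hart} K. P. Hart, \emph{There is no categorical metric continuum}, Aportaciones Mat. Investig. \textbf{19} (2007), 39--43.

\bibitem{HO} L. C. Hoehn and L. G. Oversteegen, \emph{A complete classification of homogeneous plane continua}, Acta Math. \textbf{216} (2016), 177--216; arXiv:1409.6324.

\bibitem{IS} T. Irwin and S. Solecki, \emph{Projective Fra\"{\i}ss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3077--3096.

\bibitem{KM} J. Krasinkiewicz and P. Minc, \emph{Mappings onto indecomposable continua}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 675--680.

\bibitem{OT} L. G. Oversteegen and E. D. Tymchatyn, \emph{On hereditarily indecomposable compacta}, Geometric and algebraic topology, Banach Center Publ., vol.~18, PWN, Warsaw, 1986, pp.~407--417.

\end{thebibliography}
\end{document}
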